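\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stationarity and remainders]{On the presence of remainders in the Wiener-Ikehara theorem: stationarity and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M45, 30B40, 30B50, 37A30, 60G10.}
\keywords{Complex Tauberians; Wiener-Ikehara theorem with remainder; natural boundary; random Dirichlet series; ergodic theorem; stationary point processes}

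\begin{abstract}
Let $f$ be an integrable function on an arbitrary ergodic system. We prove that, almost surely and apart from its pole at $s=1$, the series $\sum f(T^{n}x)n^{-s}$ is either entire or has a whole vertical line as natural boundary. The same dichotomy holds for the zeta function of a stationary point process in $\R^{d}$. We deduce that analytic continuation without any growth bound, which in general yields no remainder in the Wiener-Ikehara theorem, does yield one for stationary coefficients. Continuation along a single horizontal line is enough.
\end{abstract}

\maketitle

\section{Introduction}

The Wiener-Ikehara theorem, in its multiplicative form, concerns a non-decreasing function $S$ whose Mellin-Stieltjes transform converges for $\Re s>1$. It asserts that if
\begin{equation}
\label{eq: Mellin}
\int_{1^{-}}^{\infty}y^{-s}\dif S(y)-\frac{a}{s-1}
\end{equation}
continues analytically across the line $\Re s=1$, then $S(y)=ay+o(y)$; see \cite{Korevaar}. M\"uger \cite{Muger} conjectured that continuation to a larger half-plane gives a power saving in this formula. This was disproved by Debruyne and Vindas \cite{DV}. Broucke, Debruyne, and Vindas \cite{BDV} then showed by explicit examples that no remainder at all follows, even if \eqref{eq: Mellin} is entire. Accordingly, remainder theorems such as those in \cite{Debruyne,PTZ} assume growth bounds on the continuation.

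The examples in \cite{BDV} oscillate in a way that is tied to the position of the origin. We show here that the picture changes completely when the origin plays no special role, that is, when $\dif S$ is stationary. Then the domain of holomorphy is always a half-plane or the whole plane, and analytic continuation alone gives a remainder.

Let $m\mapsto T^{m}$ be an ergodic measure preserving action of $\Z^{d}$ on a standard probability space $(X,\mu)$. A \emph{stationary random measure} is a measurable family $(\xi_{x})_{x\in X}$ of complex Radon measures on $\R^{d}$ such that
\[
\xi_{T^{m}x}(A)=\xi_{x}(A+m)\qquad\text{and}\qquad \int_{X}|\xi_{x}|([0,1)^{d})\dif\mu(x)<\infty .
\]
We write $a=\int_{X}\xi_{x}([0,1)^{d})\dif\mu(x)$ for its intensity and $\eta_{x}=\xi_{x}-a\dif y$ for the centered measure. Its zeta function is
\[
Z_{x}(s)=\int g_{s}(y)\dif\eta_{x}(y),\qquad \Re s>d,
\]
where we treat two cases at once:
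\begin{enumerate}[label=(\Roman*)]
\item $d=1$, and $g_{s}(y)=y^{-s}$ for $y\geq1$, $g_{s}(y)=0$ otherwise;
\item $d\geq1$, and $g_{s}(y)=|y|^{-s}$ for $|y|\geq1$, $g_{s}(y)=0$ otherwise.
\end{enumerate}
In case (I), $Z_{x}$ is the function \eqref{eq: Mellin} for $S_{x}(y)=\xi_{x}((0,y])$. The main instance is $\xi_{x}=\sum_{n}f(T^{n}x)\delta_{n}$ with $f\in L^{1}(\mu)$, for which
\begin{equation}
\label{eq: Dirichlet}
Z_{x}(s)=\sum_{n=1}^{\infty}\frac{f(T^{n}x)}{n^{s}}-\frac{a}{s-1},\qquad S_{x}(y)=\sum_{1\leq n\leq y}f(T^{n}x),\qquad a=\int_{X}f\dif\mu.
\end{equation}
Non-invertible maps are covered by passing to the natural extension. Case (II) contains the Epstein type zeta function of a stationary point process.

\begin{theorem}
\label{th: boundary}
In both cases there is $\sigma_{*}\in[-\infty,d]$ such that, for almost every $x$, the function $Z_{x}$ continues analytically to the half-plane $\Re s>\sigma_{*}$ and, if $\sigma_{*}$ is finite, cannot be continued, even meromorphically, across any point of the line $\Re s=\sigma_{*}$.
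\end{theorem}

No independence, mixing, or symmetry is assumed. The theorem implies that $\sigma_{*}\leq\alpha$ as soon as $Z_{x}$ continues, with positive probability, to one \emph{half-strip}
\begin{equation}
\label{eq: half-strip}
\{\sigma+\I t:\ \sigma>\alpha,\ t\in I\},
\end{equation}
where $I$ is a non-empty open interval. This weak information gives the following remainders.

\begin{theorem}
\label{th: remainder}
Consider case {\rm(I)}.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma>\max(\sigma_{*},0)$. For almost every $x$,
\[
S_{x}(y)=ay+O(y^{\gamma})
\]
for $y$ outside a set of density zero. Moreover, $y^{-\gamma}(S_{x}(y)-ay)\to0$ in probability.
\item If $\sigma_{*}<1$ and $\xi_{x}\geq0$, then for almost every $x$ and all $y\geq2$,
\[
S_{x}(y)=ay+O_{x}\biggl(\frac{y}{\sqrt{\log y}}\biggr).
\]
\item For every positive function $\rho$ tending to $0$ there is a stationary random measure $\xi_{x}\geq0$ with $a=1$ and $\sigma_{*}=-\infty$ such that, almost surely,
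\[
S_{x}(y)=y+\Omega_{\pm}\biggl(\rho(y)\frac{y}{\log y}\biggr).
\]
\end{enumerate}
\end{theorem}

The range of $\gamma$ in (i) is optimal (Example \ref{ex: limit}), and (iii) shows that its exceptional set cannot be removed. We have not determined the best power of the logarithm in (ii); it lies between $1/2$ and $1$. In the topological setting there is no exceptional set, and the power saving predicted by M\"uger becomes an exact Tauberian theorem.

\begin{theorem}
\label{th: minimal}
Let $T$ be a minimal, uniquely ergodic homeomorphism of a compact metric space, let $f$ be continuous, and let $0\leq\alpha<1$. With the notation \eqref{eq: Dirichlet}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For a non-meagre set of $x$, the function $Z_{x}$ continues analytically to some half-strip \eqref{eq: half-strip}.
\item For every $\eps>0$, we have $S_{x}(y)=ay+O(y^{\alpha+\eps})$ uniformly in $x$.
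\end{enumerate}
\end{theorem}

Natural boundaries of random series are classical for \emph{independent} coefficients. We refer to \cite{Kahane} for the theorems of Steinhaus, Paley-Zygmund, and Ryll-Nardzewski, and to \cite{Kahane,DingXiao} for Dirichlet series. Power series with stationary coefficients were studied by Halchin and Petersen \cite{HP} and by Breuer and Simon \cite{BS}. They satisfy no dichotomy like Theorem \ref{th: boundary}, since their singularities may fill just a part of the circle. Knill and Lesieutre \cite{KL} considered the series \eqref{eq: Dirichlet} for circle rotations, showed that it is entire for Diophantine angles and real analytic $f$ of mean zero, and pointed to the problem for more general systems. For point configurations, continuation in $s$ under discrepancy bounds is discussed by Lewin \cite{Lewin}. In Section \ref{sec: examples} we locate the natural boundary for sequences obeying a limit theorem, for Weyl sums of every degree, and for the sine and Ginibre processes.

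We end this introduction with the idea of the proofs. Although $Z_{x}$ obeys no growth bound, finite differences of $m\mapsto Z_{T^{m}x}$ do, and their growth is measured by a subharmonic function $h$. Differentiating with respect to $m$ shifts the variable $s$. This makes the restriction of $h$ to a vertical line subharmonic for the Cauchy random walk, and the recurrence of that walk spreads regularity from one interval to the whole line. The telescoping arguments are discrete versions of Marchaud's inequality, and their use on sets of large measure is in the spirit of Stein and Zygmund \cite{SZ}. Throughout, $s=\sigma+\I t$, $u_{+}=\max(u,0)$, and $f\ll g$ means $f=O(g)$.

\section{Main lemmas}
\label{sec: lemmas}

We use the pointwise and maximal ergodic theorems for $\Z^{d}$-actions \cite{Krengel}. After discarding an invariant null set, we may assume that for every $x$
\[
M(x):=\sup_{r\geq1}r^{-d}|\eta_{x}|(\{|y|\leq r\})<\infty
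\]
and $\eta_{x}(\{|y|\leq r\})=o(r^{d})$. In case (I) we may also assume that
\[
R_{x}(y):=S_{x}(y)-ay=o(y).
\]
Partial summation then gives
\begin{equation}
\label{eq: no pole}
\lim_{\sigma\to d^{+}}(\sigma-d)Z_{x}(\sigma)=0 .
\end{equation}

A \emph{weight} is a finitely supported function $c\colon\Z^{d}\to\C$, with norm $\|c\|=\sum|c(m)|$. It has \emph{order} $J$ if $\sum c(m)P(m)=0$ for all polynomials $P$ of degree less than $J$. We set
\[
\Delta_{c}(x,s)=\int\sum_{m}c(m)g_{s}(y-m)\dif\eta_{x}(y).
\]
For $\sigma>d$ this equals $\sum c(m)Z_{T^{m}x}(s)$. Our first lemma supplies the growth bound that $Z_{x}$ lacks.

\begin{lemma}
\label{lem: a priori}
Let $c$ have order $J$. Then $\Delta_{c}(x,s)$ is analytic for $\sigma>d-J$. Suppose that the support of $c$ has diameter at most $N$, where $N\geq2$, and that $M(T^{m}x)\leq B$ on it. Then
\[
\Delta_{c}(x,s)\ll B\|c\|N^{(d-\sigma)_{+}}\log N
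\]
on every compact subset $K$ of that half-plane, with a constant depending only on $K$, $J$, and $d$.
\end{lemma}

\begin{proof}
Translating, we may assume that $c(0)\neq0$. For $|y|\leq3N$ we treat each $m$ separately, using
\[
\int_{1\leq|y-m|\leq4N}|y-m|^{-\sigma}\dif|\eta_{x}|(y)\ll BN^{(d-\sigma)_{+}}\log N .
\]
For $|y|>3N$, Taylor's formula in $m$ gives $\sum c(m)g_{s}(y-m)\ll\|c\|N^{J}|y|^{-\sigma-J}$. This part of the integral therefore converges uniformly on $K$ and is $\ll B\|c\|N^{d-\sigma}$.
\end{proof}

Let $U$ be a half-strip \eqref{eq: half-strip}, where we allow $I=\R$, and let $X_{U}$ be the set of $x$ for which $Z_{x}$ continues analytically to $U$. This set is measurable. Indeed, by Montel's theorem, having a continuation bounded by $B$ on a given open rectangle that meets $\sigma>d$ is a closed condition on $Z_{x}$. We claim that
\begin{equation}
\label{eq: zero-one}
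\mu(X_{U})\in\{0,1\}.
\end{equation}
Suppose that $\mu(X_{U})>0$ and take $J>d-\alpha$. For almost every $x$, the set of $m$ with $T^{m}x\in X_{U}$ has positive density, so no non-zero polynomial vanishes on it. Hence it contains points $m_{i}$ for which some weight $c=\delta_{0}-\sum b_{i}\delta_{m_{i}}$ has order $J$. The formula
\begin{equation}
\label{eq: transfer}
Z_{x}(s)=\sum_{i}b_{i}Z_{T^{m_{i}}x}(s)+\Delta_{c}(x,s)
\end{equation}
then continues $Z_{x}$ to $U$, which proves \eqref{eq: zero-one}.

We now introduce the function $h$. Let $K\subset\C$ be compact and $\gamma\geq0$. We call $(K,\gamma)$ \emph{admissible} if there is $J$, with $K\subset\{\sigma>d-J\}$, having the following property. For every $\eps>0$ there are a constant $C$ and a set $E$ with $\mu(E)>1-\eps$, on which $M$ is bounded, such that
\begin{equation}
\label{eq: admissible}
|\Delta_{c}(x,s)|\leq C\|c\|N^{\gamma},\qquad s\in K,
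\end{equation}
whenever $x\in X$, $N\geq2$, and $c$ has order $J$ and is supported on a subset of $\{m:T^{m}x\in E\}$ of diameter at most $N$. The property persists if $J$ is increased. Since sets $E$ may be intersected, finitely many admissible pairs can be used at once. Define
\[
h(s)=\inf\{\gamma:\ (K,\gamma)\text{ is admissible for some closed disc $K$ centered at $s$}\}.
\]

\begin{lemma}
\label{lem: subharmonic}
The function $h$ is subharmonic on $\C$ and satisfies $0\leq h(s)\leq(d-\sigma)_{+}$. It vanishes on every half-strip $U$ with $\mu(X_{U})=1$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lem: a priori} with $E=\{M\leq B\}$. Let $\mu(X_{U})=1$ and let $K\subset U$ be compact. For large $J$ and $B$, take for $E$ the set of $x\in X_{U}$ with $M(x)\leq B$ and $\max_{K}|Z_{x}|\leq B$. The identity $\Delta_{c}(x,s)=\sum c(m)Z_{T^{m}x}(s)$ extends to $U$, so $(K,0)$ is admissible.

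Upper semicontinuity is clear from the definition. Let $u$ be continuous on a closed disc $D$ and harmonic inside, with $u>h$ on $\partial D$. Cover $\partial D$ by finitely many discs $K_{i}$ belonging to admissible pairs $(K_{i},\gamma_{i})$ with $\gamma_{i}<u$ on $K_{i}\cap\partial D$. Choose common $J$, $E$, $C$ for these pairs, with $D\subset\{\sigma>d-J\}$. For all $x,c,N$ as in \eqref{eq: admissible},
\[
\log|\Delta_{c}(x,s)|\leq\log(C\|c\|)+u(s)\log N
\]
on $\partial D$, and hence on $D$. So $(K,\max_{K}u)$ is admissible for every closed disc $K\subset D$, and $h\leq u$ in $D$.
\end{proof}

The next lemma is the key point. In case (I) put $L=\mathrm{d}/\mathrm{d}m$, $\kappa=1$, and $p(s)=s$. In case (II) let $L$ be the Laplacian in $m$, $\kappa=2$, and $p(s)=s(s+2-d)$. In both cases,
\begin{equation}
\label{eq: derivative}
L\bigl[g_{s}(y-m)\bigr]\big|_{m=0}=p(s)g_{s+\kappa}(y),\qquad |y|>1 .
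\end{equation}

\begin{lemma}
\label{lem: shift}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p(s)\neq0$, then $h(s+\kappa)\leq(h(s)-\kappa)_{+}$.
\item If $h<\kappa$ on the half-plane $\sigma>\alpha-\kappa$, then $Z_{x}$ almost surely continues analytically to $\sigma>\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(K,\gamma)$ be admissible, with $J>\kappa$ and $E$ as in the definition. Let $E'$ be the set of $x\in E$ such that
\[
\#\{m\in\Z^{d}\cap[0,r)^{d}:\ T^{m}x\notin E\}<(r/J)^{d}\qquad\text{for all integers }r\geq1 .
\]
By the maximal ergodic theorem, $\mu(X\setminus E')\ll_{J,d}\eps$.

Let $x\in E'$ and let $\ell\geq1$ be a power of $2$. The $\ell^{d}$ grids
\[
b+\ell\{0,\dots,J-1\}^{d},\qquad b\in\{0,\dots,\ell-1\}^{d},
\]
partition $\Z^{d}\cap[0,J\ell)^{d}$. Hence one of them lies inside $\{m:T^{m}x\in E\}$. Lagrange interpolation on this grid gives a weight $w_{x,\ell}$ supported on it such that
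\[
\sum_{m}w_{x,\ell}(m)P(m)=(LP)(0)\quad\text{if }\deg P<J,\qquad\|w_{x,\ell}\|\ll\ell^{-\kappa}.
\]
Consider
\[
A_{\ell}(x,s)=\int\Bigl(\sum_{m}w_{x,\ell}(m)g_{s}(y-m)-p(s)g_{s+\kappa}(y)\Bigr)\dif\eta_{x}(y).
\]
By \eqref{eq: derivative} and Taylor's formula, the integrand is $O_{\ell}(|y|^{-\sigma-J})$ at infinity. Thus $A_{\ell}$ is analytic for $\sigma>d-J$, and $A_{1}\ll1$ uniformly on $E'\times K$. The weight $w_{x,\ell}-w_{x,2\ell}$ has order $J$, so \eqref{eq: admissible} yields
\begin{equation}
\label{eq: telescoping}
A_{\ell}(x,s)-A_{2\ell}(x,s)\ll\ell^{\gamma-\kappa},\qquad x\in E',\ s\in K .
\end{equation}
In particular, $A_{\ell}\ll\ell^{(\gamma-\kappa)_{+}}\log2\ell$ on $E'\times K$.

(a) Let $x\in X$, and let $c$ have order $J$ and be supported on a subset of $\{m:T^{m}x\in E'\}$ of diameter at most $N$. Take $N\leq\ell<2N$ and put
\[
\tilde c(n)=\sum_{m}c(m)\,w_{T^{m}x,\ell}(n-m).
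\]
This weight has order $J$, because $\sum\tilde c(n)P(n)=\sum c(m)(LP)(m)$ if $\deg P<J$. Its norm is $\ll\|c\|N^{-\kappa}$, and its support lies in $\{n:T^{n}x\in E\}$ and has diameter $\ll N$. Therefore, for $s\in K$,
\[
p(s)\Delta_{c}(x,s+\kappa)=\Delta_{\tilde c}(x,s)-\sum_{m}c(m)A_{\ell}(T^{m}x,s)\ll\|c\|N^{(\gamma-\kappa)_{+}}\log N .
\]
If $p$ has no zero on $K$, it follows that $(K+\kappa,\gamma')$ is admissible for every $\gamma'>(\gamma-\kappa)_{+}$. This proves (a).

(b) Let $K$ be a closed rectangle in $\sigma>\alpha-\kappa$ whose interior meets $\sigma>d$. By compactness, $(K,\gamma)$ is admissible for some $\gamma<\kappa$. For $x\in E'$, the estimate \eqref{eq: telescoping} shows that $A_{\ell}(x,\cdot)$ converges uniformly on $K$ as $\ell\to\infty$. If $\sigma>d$, then
\[
A_{\ell}(x,s)=\sum_{m}w_{x,\ell}(m)Z_{T^{m}x}(s)-p(s)Z_{x}(s+\kappa)\longrightarrow-p(s)Z_{x}(s+\kappa),
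\]
because $M$ is bounded on $E$ and $\|w_{x,\ell}\|\to0$. Let $\eps\to0$ and exhaust the half-plane by rectangles. We find that $Z_{x}$ is almost surely meromorphic for $\sigma>\alpha$, with poles only where $p(s-\kappa)=0$.

There is no pole at $d$, by \eqref{eq: no pole}. The only other possibility is $s=2$, in case (II) with $d\neq2$. Then $p$ has a simple zero at $0$, while
\[
A_{\ell}(x,0)=-\sum_{m}w_{x,\ell}(m)\,\eta_{x}(\{|y-m|<1\})\longrightarrow0 .
\]
So there is no pole at $2$ either.
\end{proof}

Our last lemma lowers the order of a weight in case (I), with explicit constants. We shall use a simple interpolation bound. Suppose that a set of integers has at least $\ell/2$ elements in an interval of length $\ell\geq2J$. Taking every $\lfloor\ell/2J\rfloor$-th element, we obtain $J$ nodes with gaps at least $\ell/4J$. Their Lagrange polynomials $\Lambda_{i}$ satisfy
\begin{equation}
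\label{eq: Lagrange}
\sum_{i=0}^{J-1}|\Lambda_{i}(z)|\leq\sum_{i=0}^{J-1}\frac{(12J)^{J-1}}{i!\,(J-1-i)!}\leq(24\e)^{J}
\end{equation}
for every complex $z$ within distance $3\ell$ of all the nodes. Note also that if $k\geq0$ is an integer and $c$ has order $k+1$, then the integrand defining $\Delta_{c}(x,-k)$ has compact support, so this number makes sense.

\begin{lemma}
\label{lem: order}
Consider case {\rm(I)}. Let $k\geq0$, $J\geq k+2$, $N\geq2J$, and $0<\theta\leq1$. Let $G\subset\Z$ satisfy $\#(G\cap[0,r])\geq r/2$ for all $r\geq N$. Suppose that
\[
|\Delta_{c}(x,-k)|\leq A\|c\|r^{k+1-\theta}
\]
whenever $r\geq N$ and $c$ has order $J$ and is supported in $G\cap[0,r]$. Then every weight $c$ of order $k+1$ supported in $G\cap[0,N]$ satisfies
\[
|\Delta_{c}(x,-k)|\leq C^{J}\theta^{-1}A\|c\|N^{k+1-\theta},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $r=2^{j}N$, $j\geq0$, choose nodes $m_{i}\in G\cap[0,r]$ as above. Define a weight $c_{r}$ on them by $c_{r}(m_{i})=\sum_{m}c(m)\Lambda_{i}(m)$. It acts in the same way as $c$ on polynomials of degree less than $J$. Since $c$ annihilates the Taylor terms of $\Lambda_{i}$ of degree at most $k$, Cauchy's estimates on $|z|=2r$ and \eqref{eq: Lagrange} give
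\[
\|c_{r}\|\leq(24\e)^{J}\|c\|\sum_{n>k}(N/2r)^{n}\leq(24\e)^{J}\|c\|(N/r)^{k+1}.
\]
The weights $c-c_{N}$ and $c_{r}-c_{2r}$ have order $J$. Applying the hypothesis to them and summing over $j$ gives the stated bound for $\Delta_{c}(x,-k)-\Delta_{c_{r}}(x,-k)$, uniformly in $r$. Finally, the function $\sum c_{r}(m)g_{-k}(y-m)$ is supported in $[1,r+1]$ and has total variation $\ll\|c_{r}\|r^{k}\ll_{c,J,N}1/r$. Since $R_{x}(y)=o(y)$, we get $\Delta_{c_{r}}(x,-k)\to0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th: boundary}]
Let $\sigma_{*}$ be the infimum of all $\alpha$ such that $Z_{x}$ almost surely continues analytically to $\sigma>\alpha$. Let $P_{\tau}(t)=\tau/(\pi(\tau^{2}+t^{2}))$ be the Poisson kernel. By Lemma \ref{lem: subharmonic}, the function $h(s)+\sigma$ is subharmonic and bounded above on every left half-plane. It is therefore majorized by the Poisson integral of its boundary values, that is,
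\begin{equation}
\label{eq: Poisson}
h(b-\tau+\I t)\leq\tau+\int_{-\infty}^{\infty}P_{\tau}(t-u)h(b+\I u)\dif u,\qquad b\in\R,\ \tau>0 .
\end{equation}
Since $h=0$ for $\sigma>\sigma_{*}$, we obtain
\begin{equation}
\label{eq: h bound}
h(s)\leq(\sigma_{*}-\sigma)_{+}.
\end{equation}

Suppose that $\sigma_{*}$ is finite and that, with positive probability, $Z_{x}$ continues meromorphically across some point of the line $\sigma=\sigma_{*}$. For each such $x$ it continues analytically to a half-strip \eqref{eq: half-strip} with $\alpha<\sigma_{*}$, where $\alpha$ and the endpoints of $I$ are rational. By \eqref{eq: zero-one}, one such half-strip $U$ has $\mu(X_{U})=1$. Choose $b$ with $\max(\alpha,\sigma_{*}-\kappa)<b<\sigma_{*}$ and put
\[
\varphi(t)=h(b+\I t).
\]
This function is bounded and non-negative, and it vanishes on $I$. Lemma \ref{lem: shift}(a) and \eqref{eq: Poisson} give, for $t\neq0$,
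\[
\varphi(t)\leq\bigl(h(b-\kappa+\I t)-\kappa\bigr)_{+}\leq(P_{\kappa}*\varphi)(t).
\]
Thus $q=P_{\kappa}*\varphi-\varphi$ is non-negative almost everywhere. By the semigroup property,
\[
\sum_{n=1}^{N}P_{n\kappa}*q=P_{(N+1)\kappa}*\varphi-P_{\kappa}*\varphi\leq\sup\varphi .
\]
But $\sum_{n}P_{n\kappa}(t)=\infty$ for every $t$, so $q=0$ almost everywhere. In particular $P_{\kappa}*\varphi$ vanishes at some point of $I$, which forces $\varphi=0$ almost everywhere.

Now \eqref{eq: Poisson} gives $h(s)\leq b-\sigma$ for $\sigma<b$, while \eqref{eq: h bound} gives $h(s)\leq\sigma_{*}-b<\kappa$ for $\sigma\geq b$. Hence $h<\kappa$ on $\sigma>b-\kappa$. By Lemma \ref{lem: shift}(b), $Z_{x}$ almost surely continues to $\sigma>b$. This contradicts the definition of $\sigma_{*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: remainder}(i)]
We may assume that $\gamma<1$. Choose $\gamma'$ with $\max(\sigma_{*},0)<\gamma'<\gamma$. By \eqref{eq: h bound}, some pair $(K,\gamma')$ with $0\in K$ is admissible. Take a corresponding set $E$, with $\eps<1/2$, and put $G=\{m:T^{m}x\in E\}$. Suppose that $N$ is a large integer and that
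\begin{equation}
\label{eq: conditions}
0\in G,\qquad N\in G,\qquad\#(G\cap[0,r])\geq r/2\quad\text{for all }r\geq N .
\end{equation}
Lemma \ref{lem: order}, with $k=0$, $\theta=1-\gamma'$, and $c=\delta_{0}-\delta_{N}$, gives $\eta_{x}([1,N+1))\ll N^{\gamma'}$. As $M$ is bounded on $E$, we get
\[
R_{x}(y)\ll N^{\gamma'},\qquad N\leq y<N+1,
\]
with a constant independent of $x$ and $N$.

By the ergodic theorem, \eqref{eq: conditions} has probability at least $1-2\eps-o(1)$ as $N\to\infty$. This proves convergence in probability. For almost every $x\in E$, the integers $N$ violating \eqref{eq: conditions} have upper density at most $\eps$, and so does the set of $y$ with $|R_{x}(y)|>y^{\gamma}$. It remains to take $\eps=2^{-j}$ and to note that almost every $x$ lies in all but finitely many of the corresponding sets $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: remainder}(ii)]
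Fix $b<1$ and a closed disc $D$ with real center $s_{0}$, contained in the strip $\max(\sigma_{*},0)<\sigma<b$. Let $\eps>0$ be a small absolute constant, to be chosen at the end. Fix a typical $x$ and take an integer $B$ so large that
\[
E=\{x':\ M(x')\leq B,\ \max\nolimits_{D}|Z_{x'}|\leq B\}
\]
contains $x$ and has measure greater than $1-\eps$. Put $G=\{m:T^{m}x\in E\}$. For large $r$, at most $\eps r$ integers of $[0,r]$ lie outside $G$. Let $N$ be large, and let $k$ be a large integer with $k\leq\log N$. Below, $C_{0}$ denotes absolute constants, while $C$, $c_{1}$, $c_{2}$ and implied constants may depend on $a,b,B,D$, but not on $k$ or $N$.

\emph{Step 1: weights supported on $G$.} Let $r\geq N$, and let $c$ have order $J=4k$, norm at most $1$, and support in $G\cap[0,r]$. Put $\Phi(s)=r^{s-1}\Delta_{c}(x,s)$. Then $|\Phi|\leq Br^{b-1}$ on $D$. We claim that
\[
|\Phi(s)|\leq C^{k}\qquad\text{on }W=\{|s|\leq3k,\ \sigma\leq b\}.
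\]
The range $y\leq3r$ contributes at most $C^{k}r^{1-\sigma}$ to $\Delta_{c}$, as in Lemma \ref{lem: a priori}. For $y>3r$, we have $|(y-z)^{-s}|\leq C^{k}y^{-\sigma}$ on $|z|\leq y/2$. Cauchy's estimates then give
\[
\Bigl|\sum_{m}c(m)(y-m)^{-s}\Bigr|\leq C^{k}y^{-\sigma}(2r/y)^{J}.
\]
Since $\sigma+J\geq k\geq2$, this range also contributes at most $C^{k}r^{1-\sigma}$, and the claim follows.

The Green function of the half-plane $\sigma<b$ with pole at $s_{0}$ is
\[
\mathcal{G}(s)=\log\Bigl|\frac{s-2b+s_{0}}{s-s_{0}}\Bigr|=-2(b-s_{0})\Re\frac1s+O(|s|^{-2}).
\]
Hence $\mathcal{G}(-k)-\max_{\partial W}\mathcal{G}\gg1/k$. By the maximum principle, the harmonic measure of $\partial D$ in $W\setminus D$, seen from $-k$, is $\gg1/k$. The two-constants theorem yields $|\Phi(-k)|\leq C^{k}r^{-c_{1}/k}$, with some $0<c_{1}\leq1$.

Now set $Y(z)=\int_{(z,N]}(y-z)^{k}\dif\eta_{x}(y)$ for $0\leq z\leq N$. If $c$ has order $k+1$ and is supported in $G\cap[0,N]$, then $\sum c(m)Y(m)=\Delta_{c}(x,-k)+O(B\|c\|)$. So Lemma \ref{lem: order} gives, for every such $c$,
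\begin{equation}
\label{eq: Y on G}
\Bigl|\sum_{m}c(m)Y(m)\Bigr|\leq C^{k}\|c\|N^{k+1-c_{1}/k}.
\end{equation}

\emph{Step 2: smooth test functions.} Cover $[0,N]$ by finitely many subintervals of length $4\eps N$. Each contains at least $2\eps N$ points of $G$. For $z$ in such an interval, \eqref{eq: Lagrange} provides a weight $\lambda_{z}$, supported on $k+1$ of these points, with
\[
\|\lambda_{z}\|\leq C_{0}^{k},\qquad \sum_{m}\lambda_{z}(m)P(m)=P(z)\quad\text{if }\deg P\leq k.
\]
The function $(y-z)_{+}^{k}-\sum\lambda_{z}(m)(y-m)_{+}^{k}$ vanishes for $y$ outside the interval and is bounded by $(C_{0}\eps N)^{k}$. Therefore
\[
Y(z)-\sum_{m}\lambda_{z}(m)Y(m)\ll(C_{0}\eps)^{k}N^{k+1}.
\]
Let $\psi\in C_{c}^{\infty}(0,N)$. We have $k!\int\psi\dif\eta_{x}=\int\psi^{(k+1)}(z)Y(z)\dif z$, and the weight $\int\psi^{(k+1)}(z)\lambda_{z}\dif z$ has order $k+1$. Applying \eqref{eq: Y on G} to this weight, we obtain
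\begin{equation}
\label{eq: test}
\int\psi'(y)R_{x}(y)\dif y\ll\frac{\|\psi^{(k+1)}\|_{L^{1}}N^{k+1}}{k!}\Bigl((C_{0}\eps)^{k}+C^{k}N^{-c_{1}/k}\Bigr).
\end{equation}

\emph{Step 3: the Tauberian condition.} We use a kernel that changes sign at the origin, a device familiar from one-sided Tauberian theorems; compare \cite{Debruyne}. Fix a real Schwartz function $\beta$ of exponential type at most $1/2$ with $\int u\beta(u)^{2}\dif u=1$, and put $\phi(u)=u\beta(u)^{2}$. Bernstein's inequality gives $\|\phi^{(j)}\|_{L^{1}}\leq\|\phi\|_{L^{1}}$ for all $j$. Let $\chi_{k}\in C_{c}^{\infty}(-1/4,1/4)$ satisfy $0\leq\chi_{k}\leq1$, $\chi_{k}=1$ on $[-1/8,1/8]$, and $|\chi_{k}^{(j)}|\leq(C_{0}k)^{j}$ for $j\leq k$. It can be obtained by convolving an indicator function with $k$ bumps of width $\asymp1/k$. For $N/4\leq z\leq3N/4$, let $\phi_{z}^{\pm}$ be the multiple of
\[
\phi\bigl(\pm k(y-z)/N\bigr)\,\chi_{k}\bigl((y-z)/N\bigr)
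\]
that has integral $1$. The normalizing factor is asymptotic to $k/N$, and thus
\[
\pm(y-z)\phi_{z}^{\pm}(y)\geq0,\qquad\int|(y-z)\phi_{z}^{\pm}(y)|\dif y\ll\frac Nk,\qquad\|(\phi_{z}^{\pm})^{(k)}\|_{L^{1}}\ll\Bigl(\frac{C_{0}k}{N}\Bigr)^{k}.
\]
Since $R_{x}(y)+ay$ is non-decreasing, the first two properties imply
\[
\int\phi_{z}^{-}R_{x}\dif y-O(N/k)\leq R_{x}(z)\leq\int\phi_{z}^{+}R_{x}\dif y+O(N/k).
\]
Apply \eqref{eq: test} with $\psi'=\phi_{z_{1}}^{+}-\phi_{z_{2}}^{-}$, and then with $z_{1}$ and $z_{2}$ interchanged. For $z_{1},z_{2}\in[N/4,3N/4]$ we find
\[
R_{x}(z_{1})-R_{x}(z_{2})\ll N\Bigl(\frac1k+(C_{0}\eps)^{k}+C^{k}N^{-c_{1}/k}\Bigr).
\]
Choose $\eps$ with $C_{0}\eps\leq1/2$, and then $k=\lfloor c_{2}\sqrt{\log N}\rfloor$ with $c_{2}$ so small that the last term is at most $2^{-k}$. This gives $R_{x}(2y)-R_{x}(y)\ll y/\sqrt{\log y}$ for large $y$, and dyadic summation completes the proof.
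\end{proof}

\begin{proof}[Proof of Theorem \ref{th: minimal}]
That (ii) implies (i) is partial summation. For the converse, note that $M$ is bounded, and that $R_{x}(y)=o(y)$ for every $x$ by unique ergodicity.

We first replace \eqref{eq: zero-one} by a topological statement. Let $U$ be a half-strip with $X_{U}$ non-meagre, and let $U'$ be a bounded open rectangle that meets $\sigma>1$ and has closure in $U$. The set of $x$ for which $Z_{x}$ continues to $U'$ with modulus at most $B$ is closed. For some $B$ it is non-meagre, and so contains a non-empty open set $V$. By minimality, for every $J$ there is $n$ such that each orbit segment $Tx,\dots,T^{n}x$ visits $V$ at least $J$ times. Hence \eqref{eq: transfer} applies to every $x$, and only finitely many weights $c$ occur. It follows that $X_{U}=X$, and that $Z_{x}$ is bounded on compact subsets of $U$ uniformly in $x$.

Now redefine admissibility by requiring $E=X$, and let $\sigma_{*}$ be the infimum of the abscissas of half-planes to which every $Z_{x}$ continues. In view of the preceding paragraph, Lemmas \ref{lem: subharmonic} and \ref{lem: shift} hold with the same proofs, with $E=E'=X$ and with conclusions valid for every $x$. If (i) holds, then $X_{U}$ is non-meagre for some half-strip \eqref{eq: half-strip} whose interval $I$ has rational endpoints. The proof of Theorem \ref{th: boundary} then shows that $\sigma_{*}\leq\alpha$. In the proof of Theorem \ref{th: remainder}(i) we now have $G=\Z$, so \eqref{eq: conditions} always holds, and we obtain (ii).
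\end{proof}

\section{The examples}
\label{sec: examples}

\begin{example}[Proof of Theorem \ref{th: remainder}(iii)]
Let $u_{K}(y)$ be the sign of $\sin((K+1)\arccos y)$ for $|y|<1$, and $0$ elsewhere. It is classical that $u_{K}$ is orthogonal to all polynomials of degree less than $K$. At the points $\cos(i\pi/(K+1))$, its compactly supported primitive takes the values
\[
\pm\tan\frac{\pi}{2(K+1)}\,\sin\frac{i\pi}{K+1}
\]
with alternating signs. In particular, it takes values of both signs of modulus $\gg1/K$.

Choose numbers $w_{j}\geq j+10$, set $K_{j}=\lceil\log w_{j}\rceil$, and choose $Q_{j}\in[3j^{4}w_{j},4j^{4}w_{j}]$ such that $1,1/Q_{1},1/Q_{2},\dots$ are linearly independent over $\mathbb{Q}$. We let $w_{j}$ grow so fast that
\[
w_{j}>2Q_{j-1},\qquad w_{j-1}\leq\frac{w_{j}}{2^{j}jK_{j}},\qquad\sup_{y\geq w_{j}}\rho(y)\leq\frac{1}{2^{j}j^{4}} .
\]
Let $f_{j}$ be the $Q_{j}$-periodization of $u_{K_{j}}(y/w_{j})$. Translation by $(1,1,\dots)$ is ergodic on $X=\prod_{j}\R/Q_{j}\Z$, and
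\[
\dif\xi_{x}(y)=\Bigl(1+\sum_{j\geq1}2^{-j}f_{j}(y+x_{j})\Bigr)\dif y
\]
is a non-negative stationary random measure of intensity $1$.

The function $f_{j}(\cdot+x_{j})$ consists of packets of length $2w_{j}$. By the Borel-Cantelli lemma, almost surely their centers $v$ satisfy $|v|\geq j^{2}w_{j}$ for all large $j$. Let $|s|\leq A$. Expanding $y^{-s}$ about $v>0$ and using the orthogonality, we see that the packet at $v$ contributes $O_{A}(w_{j}v^{A}(2w_{j}/v)^{K_{j}})$ to $\int_{1}^{\infty}f_{j}(y+x_{j})y^{-s}\dif y$. For large $j$ the sum over $v$ is
\[
\ll_{A}w_{j}(j^{2}w_{j})^{A}(2/j^{2})^{K_{j}}\ll_{A}1 .
\]
Each of the finitely many remaining terms is the Mellin transform of a periodic function of mean zero, and is entire by repeated integration by parts. Hence $\sigma_{*}=-\infty$.

For large $j$, the interval $[w_{j},2Q_{j}]$ contains a packet of level $j$, and $[0,2Q_{j}]$ meets none of higher level. The lower levels contribute $O(w_{j-1})$ to $R_{x}$. So $R_{x}$ takes, on $[w_{j},2Q_{j}]$, values of both signs of modulus $\gg2^{-j}w_{j}/K_{j}$. On this interval $\rho(y)y/\log y\ll2^{-j}w_{j}/K_{j}$, which completes the proof.
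\end{example}

\begin{example}[Limit theorems and Weyl sums]
\label{ex: limit}
Let $0<H<1$ and suppose that $\int_{X}|R_{x}(y)|\dif\mu\ll y^{H}$. Then $\sigma_{*}\leq H$ by partial summation. If $y^{-H}R_{x}(y)$ does not tend to $0$ in probability, Theorem \ref{th: remainder}(i) gives $\sigma_{*}\geq H$. In that case $\Re s=H$ is almost surely a natural boundary.

This applies with $H=1/2$ to every stationary ergodic sequence whose partial sums have variance $O(N)$ and satisfy a non-degenerate central limit theorem. Non-zero square integrable martingale differences are one instance. It applies with any $H$ to fractional Gaussian noise, which shows that the range of $\gamma$ in Theorem \ref{th: remainder}(i) cannot be enlarged.

It also applies to systems of zero entropy. Let $k\geq2$, let $\alpha$ be \emph{any} irrational number, and put $P(n)=\alpha n^{k}+\beta_{k-1}n^{k-1}+\dots+\beta_{0}$. We claim that, for almost all $(\beta_{0},\dots,\beta_{k-1})$, the series
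\[
\sum_{n=1}^{\infty}\e^{2\pi\I P(n)}n^{-s}
\]
has the line $\Re s=1/2$ as natural boundary. The substitution $P\mapsto P(\cdot+1)$ is an ergodic skew shift on the torus of lower coefficients, and we take $f=\e^{2\pi\I\beta_{0}}$. The second moment of $S_{x}(N)$ is $N$. For $k\geq3$, integration over $\beta_{1}$ and $\beta_{2}$ bounds the fourth moment by $2N^{2}$. For $k=2$, the fourth moment is at most
\[
N^{2}+\sum_{0<|n|<N}\operatorname{dist}(2\alpha n,\Z)^{-2},
\]
which is $O(N^{2})$ when $N$ is the denominator of a convergent of $2\alpha$. By the Paley-Zygmund inequality, $N^{-1/2}S_{x}(N)$ does not tend to $0$ in probability, and the claim follows.
\end{example}

\begin{example}[The sine and Ginibre processes]
Let $\xi$ be the sine process ($d=1$) or the infinite Ginibre process ($d=2$), in case (II). We show that the imaginary axis is almost surely a natural boundary of $Z_{x}$. Both processes are mixing, and their linear statistics satisfy
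\[
\operatorname{Var}\int\phi\dif\xi\asymp\int_{\R^{d}}|\hat\phi(u)|^{2}\min(|u|^{d},1)\dif u .
\]
For fixed $\phi\in C_{c}^{\infty}$, the variance of $\int\phi(y/r)\dif\xi(y)$ is thus bounded as $r\to\infty$. A smooth dyadic decomposition of $g_{s}$ gives $\sigma_{*}\leq0$.

Suppose that $\sigma_{*}<0$, and fix $\sigma$ with $\max(\sigma_{*},-1)<\sigma<0$. Let $c_{N}$ be the finite difference of order $d+1$ with step $N$ in the first coordinate. The variables
\[
V_{N}=\sum_{m}c_{N}(m)Z_{T^{m}x}(\sigma)=\int\phi_{N}\dif\eta_{x},\qquad \phi_{N}(y)=\sum_{m}c_{N}(m)g_{\sigma}(y-m),
\]
are tight, by stationarity. We have $\sup|\phi_{N}|\ll N^{-\sigma}$, and $N^{\sigma}\phi_{N}(N\,\cdot)$ converges in $L^{1}$ to a non-zero function. Hence $\operatorname{Var}V_{N}\gg N^{-2\sigma}\to\infty$. For a determinantal process with a projection kernel, the fourth cumulant of $\int\phi\dif\xi$ is $O(\sup|\phi|^{2}\operatorname{Var}\int\phi\dif\xi)$, by the commutator estimate used in \cite{BD}. So the fourth moment of $V_{N}$ is $O((\operatorname{Var}V_{N})^{2})$, and the Paley-Zygmund inequality contradicts tightness. Thus $\sigma_{*}=0$, and Theorem \ref{th: boundary} applies.
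\end{example}

\end{document}
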